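\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gam}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cur}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

\title{Finite and abelian subgroups of semihyperbolic groups\\
of finite asymptotic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is a long-standing question whether the abelian subgroups of a biautomatic
or semihyperbolic group are finitely generated, and whether its finite subgroups
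have bounded order. We prove both statements for groups of finite asymptotic
rank, and we show that such groups have only finitely many conjugacy classes
of finite solvable subgroups. The proof rests on a fixed point theorem for
compact solvable groups acting on spaces with a Lipschitz bicombing.
The case of infinite asymptotic rank is left open.
\end{abstract}


\section{Introduction}

If a group acts properly and cocompactly on a $\operatorname{CAT}(0)$ space,
then its finite subgroups fall into finitely many conjugacy classes and its
abelian subgroups are finitely generated~\cite{BriH}. Both facts depend on the
convexity of the metric. Biautomatic groups~\cite{Eps,GerS} and, more generally,
semihyperbolic groups~\cite{AloB} retain only a coarse Lipschitz estimate along
selected paths. This suffices to show that finitely generated abelian subgroups
are undistorted and that polycyclic subgroups are virtually abelian. Whether it
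excludes subgroups such as $\Q$, $\Z[\frac12]$ or an infinite direct sum of
finite cyclic groups is a question going back to the work of Gersten and Short.
The difficulty is that each use of the paths costs a multiplicative constant,
so the usual constructions of centers cannot be iterated.

We treat this question under a finiteness condition on the large-scale geometry.
A finitely generated group $\Gam$ with a word metric $d$ will be called
{\em linearly bicombable} if there are a constant $\lam \ge 1$ and maps
$p_{xy} \colon [0,\infty) \to \Gam$, for $x,y \in \Gam$, such that:
\begin{enumerate}
\item[\rm (i)]
$p_{xy}(0) = x$, and $p_{xy}(t) = y$ for $t \ge \lam\,d(x,y) + \lam$;
\item[\rm (ii)]
$d(p_{xy}(t),p_{x'y'}(t')) \le \lam\bigl(d(x,x') + d(y,y') + |t-t'|\bigr) + \lam$;
\item[\rm (iii)]
$p_{gx,gy}(t) = g\,p_{xy}(t)$ for all $g \in \Gam$.
\end{enumerate}
Semihyperbolic groups are of this kind; for them the paths are, in addition,
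uniform quasi-geodesics.

Put $I := [0,1]$. The {\em rank} $\rk X$ of a non-empty metric space $X$ is the
supremum of all $k \ge 0$ for which there are Lipschitz maps
$\phi \colon I^k \to X$ and $\pi \colon X \to \R^k$ with
$\det D(\pi \circ \phi) \ne 0$ on a set of positive measure, $k = 0$ being always
admitted. The {\em asymptotic rank} of $\Gam$ is the supremum of the ranks of its
asymptotic cones (compare~\cite{Kle,Wen}). For a linearly bicombable group it is
finite if $\Gam$ has finite asymptotic dimension, and also if $\Gam$ acts properly
on a finite-dimensional contractible simplicial complex; see
Lemma~\ref{Lem:examples}. Our first result concerns torsion.

\begin{Thm}[Finite subgroups] \label{Thm:finite}
Let\/ $\Gam$ be a linearly bicombable group of finite asymptotic rank. Then the
finite subgroups of\/ $\Gam$ have bounded order, and the solvable ones among them
fall into finitely many conjugacy classes.
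\end{Thm}

In particular, locally finite subgroups of $\Gam$ are finite and torsion
subgroups have bounded exponent. The closest earlier result is Kropholler's
theorem~\cite{Kro}, which bounds the orders of finite subgroups in a group of type
$\mathrm{FP}_\infty$ and of finite rational cohomological dimension.
Theorem~\ref{Thm:finite} makes no assumption on cohomological dimension.
Its hypotheses have the advantage of passing to the quotients of centralizers
that are needed for the next result.

\begin{Thm}[Abelian subgroups] \label{Thm:abelian}
Let\/ $\Gam$ be a semihyperbolic group of finite asymptotic rank. Then every
abelian subgroup of\/ $\Gam$ is finitely generated, and every solvable subgroup
is finitely generated and virtually abelian.
\end{Thm}

Both theorems come from a fixed point property of asymptotic cones.
An {\em $(L,c)$-bicombing} on a metric space $X$ is a family of maps
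$\sig_{xy} \colon I \to X$ with $\sig_{xy}(0) = x$, $\sig_{xy}(1) = y$, and
\begin{equation} \label{eq:bicombing}
d(\sig_{xy}(t),\sig_{x'y'}(t')) \le
L\bigl(d(x,x') + d(y,y') + |t-t'|\,d(x,y)\bigr) + c.
\end{equation}
If $c = 0$, we speak of a {\em Lipschitz bicombing}. An isometry $g$
{\em preserves} $\sig$ if $g \circ \sig_{xy} = \sig_{gx,gy}$ for all $x,y$.
A subset is {\em $\sig$-convex} if it contains the paths between its points.

\begin{Thm}[Fixed points] \label{Thm:fixed}
Let $X$ be a non-empty complete metric space of finite rank with a Lipschitz
bicombing $\sig$. If a compact solvable group acts continuously on $X$ by
isometries preserving $\sig$, then it has a fixed point.
\end{Thm}

Section~\ref{Sect:simplices} collects what is needed about simplices spanned by
a bicombing. In Sect.~\ref{Sect:fixed} we prove Theorem~\ref{Thm:fixed}. For Lie
groups this is a Borsuk--Ulam argument. To deal with groups like the $p$-adic
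integers we show that small groups of isometries fix a point, in the spirit of
Newman's theorem~\cite{New} and of the Lipschitz case of the Hilbert--Smith
conjecture~\cite{RepS}. This step uses the rigidity of top-dimensional currents,
a principle familiar from~\cite{Wen,KleL}. In Sect.~\ref{Sect:finite}, Gromov's
overlap theorem~\cite{Gro} produces a compact group from a sequence of finite
subgroups, and Theorem~\ref{Thm:finite} follows. Section~\ref{Sect:abelian}
derives Theorem~\ref{Thm:abelian} from a variant of Mosher's theorem~\cite{Mos}
on central quotients of biautomatic groups.

These results fall short of answering the question for all semihyperbolic or
biautomatic groups. They show that a counterexample must have infinite asymptotic
rank. We do not know whether a semihyperbolic group of infinite asymptotic rank
exists.


\section{Simplices and rank} \label{Sect:simplices}

Let $\sig$ be an $(L,c)$-bicombing on $X$. For $x_0,\dots,x_m \in X$ define the
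{\em simplex} $s[x_0,\dots,x_m] \colon I^m \to X$ by $s[x_0] := x_0$ and
\[
s[x_0,\dots,x_m](t_1,\dots,t_m) := \sig_{x_0y}(t_1), \quad
y := s[x_1,\dots,x_m](t_2,\dots,t_m).
\]
If the set of vertices has diameter at most $D$, induction on $m$ gives
\begin{equation} \label{eq:simplex}
d(s(u),s(v)) \le C(D\,|u-v| + c) \quad \text{for } u,v \in I^m,
\end{equation}
where $s = s[x_0,\dots,x_m]$ and $C$ depends only on $m$ and $L$. Applied to the
vertices of the standard simplex and to affine segments, the same formula defines
a quotient map $I^m \to \Delta^m$. Since $\sig_{xy}(0) = x$ and $\sig_{xy}(1) = y$,
the map $s$ factors through $\Delta^m$, and its restriction to a face is the
simplex of the corresponding subtuple. Hence, given a finite simplicial complex
with an order on its vertices, every map of the vertices into $X$ has a canonical
{\em $\sig$-extension} to the complex. If $c = 0$, this extension is continuous
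and depends continuously on the vertex map. Its image is then a finite union of
Lipschitz images of cubes, so it has finite covering dimension.

Lipschitz maps into $\R^k$ extend from subsets, so the rank of a subset of $X$ is
at most $\rk X$.

\begin{Lem} \label{Lem:dim}
If $X$ has a Lipschitz bicombing, then $\dim Y \le \rk X$ for every compact set
$Y \subset X$ of finite covering dimension.
\end{Lem}

\begin{proof}
Let $k := \dim Y \ge 1$. Some continuous map $Y \to \R^k$ has a stable value
(Theorem~VI.2 in~\cite{HurW}), so every continuous map sufficiently close to it
has a ball in its image. Approximate it by the restriction of a Lipschitz map
$\pi \colon X \to \R^k$. Take a finite open cover of $Y$ of small mesh whose nerve
$N$ has dimension at most $k$, select a point in each member, and let
$f \colon N \to X$ be the $\sig$-extension. By~\eqref{eq:simplex}, the composition
of $f$ with a barycentric map $Y \to N$ is close to the inclusion. Thus
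$\pi(f(N))$ contains a ball. It follows that $\pi \circ s$ has an image of positive
measure for some $k$-simplex $s$, and the area formula gives $k \le \rk X$.
\end{proof}

Now let $\Gam$ be linearly bicombable. Then
$\tau_{xy}(t) := p_{xy}\bigl(t(\lam\,d(x,y) + \lam)\bigr)$ defines a
$(2\lam^2,2\lam^2)$-bicombing on $\Gam$ preserved by left translations. For a
non-principal ultrafilter $\omega$ and a sequence $r_j \to \infty$, the asymptotic
cone
\[
X = \lim\nolimits_\omega (\Gam,d/r_j,e)
\]
is complete and carries the Lipschitz bicombing $\sig = \lim_\omega \tau$. The
simplices of $X$ are the pointwise ultralimits of those of $\Gam$.
The following lemma serves only to provide examples.

\begin{Lem} \label{Lem:examples}
Let\/ $\Gam$ be linearly bicombable. If\/ $\Gam$ has asymptotic dimension at most
$n$, or acts properly on a contractible simplicial complex $E$ of dimension at most
$n$, then its asymptotic rank is at most $n$.
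\end{Lem}

\begin{proof}
Let $\phi \colon I^k \to X$ and $\pi$ be as in the definition of the rank of a cone
$X$. After restricting to a small cube around a point where $D(\pi \circ \phi)$ is
invertible, we may assume that opposite faces of $I^k$ have disjoint images. The
same holds for the $\sig$-extension of $\phi$ from the vertices of a fine
triangulation. Represent the images of the vertices by sequences in $\Gam$, and
let $f_j \colon I^k \to \Gam$ be the $\tau$-extensions. By~\eqref{eq:simplex}, the
distances between the images of opposite faces tend to infinity along $\omega$.
Moreover, there is an $R$, independent of $j$, such that every point of $I^k$ has a
neighborhood whose image under $f_j$ has diameter at most $R$.

In the first case, cover $\Gam$ by uniformly bounded sets so that no $R$-ball
meets more than $n+1$ of them. For suitable $j$, the closures of their preimages
form a finite cover of $I^k$ of multiplicity at most $n+1$, no member of which
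meets two opposite faces. Lebesgue's covering theorem gives $k \le n$.

In the second case, extend an orbit map $\Gam \to E$ equivariantly over the complex
of all tuples in $\Gam$ of length at most $k+1$ and diameter at most $R$; the action
on this complex is free and cocompact. Using a fine triangulation of $I^k$, we
obtain from $f_j$ a continuous map $I^k \to E$. By properness, the $f_j$-images of
its fibers are bounded independently of $j$. For suitable $j$, no fiber meets two
opposite faces, and the preimage of a fine cover of the image again gives $k \le n$.
\end{proof}


\section{Fixed points of compact groups} \label{Sect:fixed}

In this section $X$ is a non-empty complete metric space with a Lipschitz
bicombing $\sig$, and $n := \rk X < \infty$.

\begin{Lem} \label{Lem:cyclic}
If $\Z/p$, with $p$ prime, or the circle acts continuously on $X$ by isometries
preserving $\sig$, then it has a fixed point.
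\end{Lem}

\begin{proof}
Consider first $\Z/p$, and fix $x \in X$. The join $J$ of $n+2$ copies of $\Z/p$ is
$n$-connected. Order the vertices of each simplex according to the copy they
belong to. The $\sig$-extension of the vertex map $g \mapsto gx$ is then an
equivariant map of $J$ onto a compact set $Y$, and $\dim Y \le n$ by
Lemma~\ref{Lem:dim}. Suppose that the action on $Y$ is free. The quotient has
dimension at most $n$, so it has a fine open cover of multiplicity at most $n+1$.
The nerve of the lifted cover is a free $\Z/p$-complex of dimension at most $n$,
and it receives an equivariant map from $J$. By Dold's theorem~\cite{Dol}, an
$n$-connected $\Z/p$-space admits no such map. So $Y$ contains a fixed point.

For the circle, the union of all $(n+1)$-simplices with vertices in the orbit of
$x$ is compact. As just shown, it contains a fixed point $x_p$ of the subgroup of
order $p$, for every prime $p$. Any limit point of the $x_p$ as $p \to \infty$ is
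fixed by the circle.
\end{proof}

The next result reduces the general case to that of Lie groups. We use metric
currents in the sense of~\cite{AmbK}. A Lipschitz map $\phi \colon I^k \to X$
determines the integral current
\begin{equation} \label{eq:current}
\phi_\#\cur{I^k}(f,\pi) = \int_{I^k} (f \circ \phi)\,\det D(\pi \circ \phi),
\end{equation}
where $f \colon X \to \R$ is bounded and Lipschitz and $\pi \colon X \to \R^k$ is
Lipschitz. Its mass measure is finite, concentrated on $\phi(I^k)$, and absolutely
continuous with respect to the Hausdorff measure $\cH^k$.

\begin{Prop}[Small groups] \label{Prop:small}
There exist a compact set $Z \subset X$, a point $x \in Z$ and a $\delta > 0$ such
that every group of isometries of $X$ that moves each point of $Z$ by less than
$\delta$ fixes $x$.
\end{Prop}

\begin{proof}
If $n = 0$, then every Lipschitz path is constant and $X$ is a point. Let
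$n \ge 1$, and choose $\phi \colon I^n \to X$ and $\pi$ as in the definition of the
rank. Passing to a subcube, we arrange that $\det D(\pi \circ \phi)$ has non-zero
integral. Then $T := \phi_\#\cur{I^n} \ne 0$. Let $\mu$ be the mass measure of $T$,
and put $Z := \phi(I^n)$.

Suppose that an isometry $g$ moves the points of $Z$ by less than $\delta$. The map
$h(t,u) := \sig_{\phi(u),g\phi(u)}(t)$ is Lipschitz on $I^{n+1}$. Since $\rk X = n$,
formula~\eqref{eq:current} shows that $h_\#\cur{I^{n+1}} = 0$. Taking the boundary,
we find that $g_\#T - T$ is supported in $h(I \times \partial I^n)$. Therefore
\begin{equation} \label{eq:invariance}
g_\#\mu = \mu \quad \text{outside the closed $L\delta$-neighborhood of
$\phi(\partial I^n)$.}
\end{equation}

We now select $x$. By~\cite{Kir}, $\phi$ is metrically differentiable almost
everywhere, and $Z$ is covered up to an $\cH^n$-null set by the images of countably
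many Borel sets on which $\phi$ is bi-Lipschitz. Hence there are a compact set
$E \subset I^n$ of positive measure and an $a > 0$ such that $\phi|_E$ is
bi-Lipschitz and $\mu(\phi(E')) \ge a\,|E'|$ for all Borel sets $E' \subset E$. For
almost every $u_0 \in E$ the following hold, with $x := \phi(u_0)$. The point $u_0$
is a density point of $E$, the point $x$ is not in $\phi(\partial I^n)$, there is a
norm on $\R^n$ with
\[
d(\phi(u),\phi(v)) = \|u-v\| + o(|u-u_0| + |v-u_0|),
\]
and, by 2.10.19 in~\cite{Fed},
\begin{equation} \label{eq:density}
\mu\bigl(B(x,r) \setminus \phi(E)\bigr) = o(r^n) \quad (r \to 0).
\end{equation}
Fix such a point.

If no $\delta$ works, there are groups $Q_j$ of isometries, none of which fixes
$x$, whose displacement on $Z$ tends to zero uniformly. Put
\[
D_j(r) := \sup\{d(z,gz): g \in Q_j,\ z \in \phi(E),\ d(x,z) \le r\}.
\]
This function is bounded and at least $D_j(0) > 0$. Let $r_j$ be the largest
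integral power of $2$ with $D_j(r_j) > r_j/8$. Then $r_j \to 0$ and
$D_j(2r_j) \le r_j/4$. The ultraproduct $Q$ of the $Q_j$ acts by isometries on
$\lim_\omega(X,d/r_j,x)$. In this space the ultralimit of $\phi(E)$ is an isometric
copy $V$ of $(\R^n,\|\cdot\|)$, with origin at the base point.

We claim that $Q$ leaves $V$ invariant. Otherwise there are $\eta > 0$,
$g_j \in Q_j$ and $z_j \in \phi(E)$ with $d(x,z_j) = O(r_j)$ such that
$B(g_jz_j,\eta r_j)$ is disjoint from $\phi(E)$ for $\omega$-almost every $j$.
By~\eqref{eq:density}, this ball has measure $o(r_j^n)$. By~\eqref{eq:invariance},
it has the same measure as $B(z_j,\eta r_j)$ for large $j$. But the measure of the
latter ball is at least a positive constant times $r_j^n$, because $u_0$ is a
density point of $E$. This proves the claim.

Thus $Q$ acts on $V$ by isometries, which are affine by the Mazur--Ulam theorem.
The action is non-trivial, and it moves each point of the open ball of radius $2$
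by at most $\frac14$. The linear part $M$ of any element therefore satisfies
$\|M^k - 1\| \le \frac14$ for all $k$. So all eigenvalues of $M$ equal $1$, and since
its powers are bounded, $M = 1$. Hence $Q$ acts by translations with bounded orbits,
that is, trivially. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:fixed}]
Let $K$ be the given group. The fixed point set of a closed normal subgroup is
closed, $\sig$-convex and $K$-invariant. If it is non-empty, the action of the
quotient group on it satisfies the hypotheses again. So the class of compact groups
for which the theorem holds is closed under extensions, and we may assume that $K$
is abelian.

The elements of $K$ that move each point of $Z$ by less than $\delta$ form a
neighborhood of the identity. By the Peter--Weyl theorem, it contains a closed
subgroup $Q$ such that $K/Q$ is a Lie group. By Proposition~\ref{Prop:small}, $Q$
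has a fixed point. The group $K/Q$ is obtained from circles and groups of prime
order by finitely many extensions, so Lemma~\ref{Lem:cyclic} completes the proof.
\end{proof}


\section{Finite subgroups} \label{Sect:finite}

A sequence of finite subgroups acts on a suitable asymptotic cone with bounded
orbits. As the cone need not be locally compact, this does not yet give a compact
group. We shall use the following theorem of Gromov~\cite{Gro}; see
also~\cite{Kar}.

\begin{Thm}[Overlap] \label{Thm:overlap}
For every $m \ge 1$ there is a $\kappa > 0$ such that, for all sufficiently large
$N$ and every continuous map $\Delta^{N-1} \to \R^m$, some point lies in the images
of at least $\kappa\binom{N}{m+1}$ faces of dimension $m$.
\end{Thm}

Suppose that $X$ has a Lipschitz bicombing and rank $n < \infty$, and put
$m := 2n+1$. For $y_1,\dots,y_N \in X$, the image of $s[y_1,\dots,y_N]$ has dimension
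at most $n$ by Lemma~\ref{Lem:dim}, so it embeds topologically in $\R^m$.
Consequently, for large $N$,
\begin{equation} \label{eq:overlap}
\text{some point lies on at least } \kappa\tbinom{N}{m+1} \text{ of the simplices }
s[y_{i_0},\dots,y_{i_m}],
\end{equation}
where $i_0 < \dots < i_m$.

\begin{Prop}[Precompact orbits] \label{Prop:precompact}
Let\/ $\Gam$ be linearly bicombable, let $r_j \to \infty$, and suppose that
$X = \lim_\omega(\Gam,d/r_j,e)$ has finite rank. For every $j$, let $P_j$ be a
subgroup of\/ $\Gam$ contained in the closed ball $B(e,r_j)$. Then the
ultraproduct $A$ of the $P_j$ has a totally bounded orbit in $X$.
\end{Prop}

\begin{proof}
Take $m$ and $\kappa$ as above. For $\eps > 0$ and $z \in \Gam$, let $w_j^\eps(z)$ be
the proportion of tuples $\mathbf g \in P_j^{m+1}$ for which the image of the
$\tau$-simplex $s[\mathbf g]$ is at distance less than $3\eps r_j$ from $z$. The
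function $w_j^\eps$ is $P_j$-invariant and non-decreasing in $\eps$.
By~\eqref{eq:simplex} there is a finite set $U = U_\eps \subset I^m$ such that, for
large $j$, the set $s[\mathbf g](U)$ is $\eps r_j$-dense in the image of
$s[\mathbf g]$ for all $\mathbf g \in P_j^{m+1}$.

We first show that, for every $\eps > 0$,
\begin{equation} \label{eq:heavy}
\max\nolimits_z w_j^\eps(z) \ge \kappa/2 \quad \text{for $\omega$-almost every $j$.}
\end{equation}
Let $N$ be large, to be fixed below independently of $j$. For
$\mathbf h \in P_j^N$ and an increasing tuple $J$ of $m+1$ indices, denote the
corresponding subtuple by $\mathbf h_J$. For $\omega$-almost every $j$, each
$\mathbf h \in P_j^N$ has the following property.
\begin{enumerate}
\item[$(*)$]
There are $J_0$ and $u \in U$ such that the point $s[\mathbf h_{J_0}](u)$ is at
distance less than $3\eps r_j$ from at least $\kappa\binom{N}{m+1}$ of the simplices
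$s[\mathbf h_J]$.
\end{enumerate}
Indeed, a sequence of tuples violating $(*)$ would define $N$ points of $X$. Apply
\eqref{eq:overlap} to these points, take for $J_0$ one of the simplices through the
common point, and choose $u$ so that its image is within $\eps$ of that point. Then
$(*)$ holds along $\omega$, a contradiction.

Take such a $j$, and suppose that $w_j^\eps < \kappa/2$ everywhere. Choose
$\mathbf h$ uniformly at random. Fix $J_0$ and $u$, and condition on
$\mathbf h_{J_0}$. The tuples $J$ that meet $J_0$ form a proportion at most
$(m+1)^2/N$, which we may assume to be at most $\kappa/4$. So, if $(J_0,u)$ is as
in~$(*)$, a proportion at least $3\kappa/4$ of the tuples disjoint from $J_0$ give
simplices within the stated distance. This proportion is a $U$-statistic of order
$m+1$ in $N-m-1$ independent variables, with a kernel taking values in $\{0,1\}$ and
with mean less than $\kappa/2$. By Hoeffding's inequality for $U$-statistics
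(Sect.~5a in~\cite{Hoe}) and a union bound, $(*)$ has probability at most
\[
|U|\,N^{m+1} \exp\Bigl(-\frac{\kappa^2}{8}
\Bigl\lfloor \frac{N-m-1}{m+1} \Bigr\rfloor\Bigr).
\]
We fix $N$ so that this is less than $1$. The contradiction proves~\eqref{eq:heavy}.

For every $j$, let $k(j)$ be the largest $k \le j$ for which some $z_j$ satisfies
$w_j^{1/k}(z_j) \ge \kappa/2$, and fix such a point. (The value $k = 1$ is always
admissible, with $z_j = e$.) By~\eqref{eq:heavy}, $k(j) \to \infty$ along $\omega$.
Hence, for every $\eps > 0$, we have $w_j^\eps(z_j) \ge \kappa/2$ for $\omega$-almost
every $j$. By~\eqref{eq:simplex}, $d(e,z_j) = O(r_j)$, so the $z_j$ define a point
$z \in X$.

Finally, let $F \subset P_jz_j$ be $8\eps r_j$-separated. A point of
$s[\mathbf g](U_\eps)$ is at distance less than $4\eps r_j$ from at most one point of
$F$. Thus, for $\omega$-almost every $j$,
\[
\frac{\kappa}{2}\,|F| \le \sum_{y \in F} w_j^\eps(y) \le |U_\eps|.
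\]
It follows that every $9\eps$-separated subset of $Az$ has at most
$2|U_\eps|/\kappa$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:finite}]
For a finite subgroup $P$ of $\Gam$ put
\[
r(P) := \min_{x \in \Gam} \max_{g \in P} d(x,gx).
\]
Some conjugate of $P$ is contained in $B(e,r(P))$. Suppose that $P_j$ is a sequence
of finite subgroups with $r_j := r(P_j) \to \infty$, conjugated so that
$P_j \subset B(e,r_j)$. Let $X$ and $A$ be as in Proposition~\ref{Prop:precompact}.
Then $A$ has no fixed point in $X$: given a point represented by $(x_j)$, we can
choose $g_j \in P_j$ with $d(x_j,g_jx_j) \ge r_j$.

Assume that the $P_j$ are abelian. Let $X_0 \subset X$ be the set of points with
totally bounded $A$-orbit. It is closed, $A$-invariant and,
by~\eqref{eq:bicombing}, $\sig$-convex. By Proposition~\ref{Prop:precompact} it is
non-empty. Let $K$ be the closure of the image of $A$ in the space of maps
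$X_0 \to X_0$, with the topology of pointwise convergence. By Tychonoff's theorem,
$K$ is compact. Its elements are isometric embeddings. They are surjective, because
they map each of the compact orbit closures into, and hence onto, itself. So $K$ is
a compact abelian group acting continuously on $X_0$ and preserving $\sig$.
Theorem~\ref{Thm:fixed} gives a fixed point of $A$, which is impossible.

We conclude that $r$ is bounded on finite abelian subgroups. In particular these
have order at most some number $M$. In a finite $p$-group a maximal abelian normal
subgroup is its own centralizer, so the finite $p$-subgroups of $\Gam$ have order at
most $M \cdot M!$. As only primes $p \le M$ occur, Sylow's theorem bounds the orders
of all finite subgroups.

Now assume that the $P_j$ are solvable. Since their orders are bounded, $A$ is a
finite solvable group, and Theorem~\ref{Thm:fixed} again gives a contradiction.
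Hence every finite solvable subgroup is conjugate into one fixed finite ball.
\end{proof}


\section{Abelian subgroups} \label{Sect:abelian}

Mosher~\cite{Mos} proved that the quotient of a biautomatic group by a central
subgroup is biautomatic. For linear bicombings, averaging over the central subgroup
gives the following substitute.

\begin{Lem} \label{Lem:quotient}
Let $C$ be a linearly bicombable group, and let $B \cong \Z^r$ be a central,
quasi-isometrically embedded subgroup. Then $C/B$ is linearly bicombable and admits
a quasi-isometric embedding into $C$.
\end{Lem}

\begin{proof}
Write $|g| := d(e,g)$, and give $C/B$ the quotient word metric. Consider on $C$ the
metric
\[
d'(g,g') := \min\{|u| + |v| : g' = ugv\}.
\]
Since $B$ is central, $d'$ agrees with $d$ on $B$, and multiplication by an element
of $B$ preserves $d'$. An isomorphism $\iota \colon B \to \Z^r$ is therefore
Lipschitz for $d'$, and it extends to a Lipschitz map
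$\rho \colon (C,d') \to \R^r$. For $g \in C$ the function
$b \mapsto \rho(gb) - \iota(b)$ is bounded on $B$. Let $h(g)$ be its value under a
fixed invariant mean. Then $h$ is Lipschitz for $d'$, and
\[
h(e) = 0, \qquad h(gb) = h(g) + \iota(b) \quad \text{for } g \in C,\ b \in B.
\]
Let $\theta \colon C/B \to C$ select from each coset the unique element on which $h$
lies in $[0,1)^r$, and let $\pr \colon C \to C/B$ be the projection. Given
$\bar g,\bar u,\bar v \in C/B$, with shortest lifts $u,v$ of $\bar u,\bar v$, we have
\begin{equation} \label{eq:section}
\theta(\bar u\bar g\bar v) = u\,\theta(\bar g)\,vb, \qquad b \in B, \quad
|b| \le c_0(|u| + |v| + 1),
\end{equation}
for some constant $c_0$; the bound follows by applying $h$ to both sides. Taking
$u = e$, we see that the section $\theta$ is a quasi-isometric embedding. Also
$\theta(e) = e$.

Now define
\[
\bar p_{\bar x\bar y}(t) := \bar x \cdot
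\pr\bigl(p_{e,\theta(\bar x^{-1}\bar y)}(t)\bigr).
\]
Conditions (i) and (iii) hold, with a larger constant. For (ii), let
$\bar x' = \bar x\bar u^{-1}$, $\bar y' = \bar y\bar v$ and
$g := \theta(\bar x^{-1}\bar y)$. By~\eqref{eq:section} and the equivariance of $p$,
\[
\bar p_{\bar x'\bar y'}(t') = \bar x \cdot \pr\bigl(p_{u^{-1},\,gvb}(t')\bigr).
\]
The distance of this point from $\bar p_{\bar x\bar y}(t)$ is at most
$\lam(|u| + |v| + |b| + |t-t'|) + \lam$, as required.
\end{proof}

We use three standard facts about a semihyperbolic group (see~\cite{AloB} or
Sect.~III.$\Gamma$.4 in~\cite{BriH}). Finitely generated abelian subgroups are
quasi-isometrically embedded. The centralizer of a finite set is finitely generated,
quasi-isometrically embedded and semihyperbolic. Polycyclic subgroups are virtually
abelian. Note also that a quasi-isometric embedding induces bi-Lipschitz embeddings
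of asymptotic cones, so the asymptotic rank of its domain is at most that of its
target.

\begin{proof}[Proof of Theorem~\ref{Thm:abelian}]
Let $n$ be the asymptotic rank of $\Gam$, and let $A$ be an abelian subgroup. Every
subgroup $\Z^r$ of $\Gam$ is quasi-isometrically embedded, so $r \le n$. Hence $A$
has a subgroup $B \cong \Z^r$ such that $A/B$ is a torsion group. The centralizer
$C$ of $B$ contains $A$, is semihyperbolic, and has asymptotic rank at most $n$. By
Lemma~\ref{Lem:quotient}, $C/B$ is linearly bicombable and has asymptotic rank at
most $n$. By Theorem~\ref{Thm:finite}, its finite subgroups have bounded order. The
group $A/B$ is locally finite, so it is finite, and $A$ is finitely generated.

By a theorem of Mal'cev (15.2.1 in~\cite{Rob}), a solvable group all of whose
abelian subgroups are finitely generated is polycyclic. Every solvable subgroup of
$\Gam$ is therefore polycyclic, hence finitely generated and virtually abelian.
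\end{proof}


\end{document}
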